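\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\feas}{\mathcal{S}}
\newcommand{\eps}{\epsilon}

\title{The Exact Cost of Marginal Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginal revenue mechanism builds an auction for agents with multi-dimensional or non-linear preferences out of single-agent revenue curves. \citet{AFHH13} proved that it is a $4\log n$ approximation to the optimal auction under any downward-closed constraint on who is served, provided that the $n$ agents are revenue scalable. Quasi-linear agents are.

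This paper shows that the worst-case ratio is exactly $e$. The upper bound allows any correlation among an agent's values. The lower bound holds already for identically distributed unit-demand agents. For quasi-linear agents with finitely many types, the factor $e$ can also be achieved in dominant strategies.

Neither hypothesis can be removed. Without scalability the worst-case ratio is $\Theta(\sqrt{n/\log n})$, without downward closure it is polynomial in $n$, and without both it is $\Theta(\sqrt n)$. The first of these bounds also determines the order of the correlation gap of downward-closed set systems.
\end{abstract}

\section{Introduction}

A seller who faces single-dimensional linear agents needs to know one thing about each of them: the \emph{revenue curve}, which records the most she can earn from the agent at each probability of sale. The optimal auction serves the feasible set with the largest total marginal revenue \citep{M81,BR89}. \citet{AFHH13}, henceforth AFHH, showed that this rule can be implemented for general preferences whenever the only constraint is on which agents are served. The rule is then no longer optimal, because a revenue curve does not describe how an agent can be screened with lotteries. This paper determines how much is lost.

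As an illustration, consider a dealer who can deliver cars only to certain sets of customers, and who can paint each car in one of several colors.
\begin{description}
\item[Independent colors.] If each customer's values for the colors are independent, AFHH show that marginal revenue maximization is a $4$-approximation.
\item[Correlated colors.] If these values are correlated, their guarantee is $4\log n$ for $n$ customers.
\end{description}
We prove a guarantee of $e\approx2.718$ in both cases. In the second case no smaller constant is valid.

\paragraph{Approach.}
Suppose the optimal mechanism serves type $t$ of an agent with interim probability $x(t)$. The marginal revenue of this allocation is an average over thresholds $y\in(0,1]$. Threshold $y$ is credited with the revenue curve at the probability that $x(t)\ge y$.

AFHH split the types into dyadic bands according to $x(t)$, rescale the lotteries of each band, and keep the best band. We use their rescaling, but we collect revenue at every threshold. Threshold $y$ pays for the types with $x(t)\in[y,ey]$, at the rate $1/(ey)$. A type is counted by all thresholds in $[x(t)/e,x(t)]$, so a $1/e$ fraction of her payment is recovered.

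This argument is short, and most of the work lies in showing that it loses nothing. We construct an agent for whom these rescaled windows are essentially the best pricings available. We then construct an environment in which marginal revenue maximization cannot avoid the resulting loss.

\paragraph{Results.}
The table gives the worst-case ratio of the optimal revenue to the revenue of the marginal revenue mechanism.
\begin{center}
\begin{tabular}{l|cc}
 & revenue-scalable agents & arbitrary agents\\ \hline
downward-closed constraint & exactly $e$ & $\Theta(\sqrt{n/\log n})$\\
arbitrary constraint & $\Omega(n^{1/3}/\log n)$ and $O(\sqrt n)$ & $\Theta(\sqrt n)$
\end{tabular}
\end{center}
The upper left entry is the main result (Theorems~\ref{t:upper} and~\ref{t:lower}). The others (Theorem~\ref{t:feas}) show that its hypotheses are needed. We do not determine the order of the lower left entry. Our methods have two further consequences.
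\begin{description}
\item[Dominant strategies.] The general implementation of AFHH is only Bayesian incentive compatible. For quasi-linear agents with finitely many types, we show that some dominant strategy mechanism earns a $1/e$ fraction of the Bayesian optimum in every downward-closed environment (Theorem~\ref{t:dsic}).
\item[Correlation gap.] For the weighted rank function of a downward-closed system, \citet{ADSY10} give an example with correlation gap $\Omega(\sqrt n\log\log n/\log n)$. The online contention resolution scheme of \citet[Theorem EC.4]{ANN26} implies an upper bound of $2\sqrt n+1$. We show that the worst case is $\Theta(\sqrt{n/\log n})$ (Lemma~\ref{l:gap} and Example~\ref{ex:budget}).
\end{description}

We know of no earlier improvement on the logarithmic bound of AFHH. For a single unit-demand buyer with independent values, \citet{JL24} improve the guarantee of a simple item pricing from $4$ to $3$. That result, like the $4$-approximation of AFHH, concerns pricings that are easy to compute. Ours concerns the exact revenue curves and makes no computational claim. \citet{FHL20} give dominant strategy auctions for non-linear agents. Their guarantee involves the single-agent gap between lottery pricing and per-unit pricing, which can be unbounded. For matroid constraints, the bound $e/(e-1)$ that AFHH derive from \citet{Y11} remains stronger than ours.

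\paragraph{Organization.}
Section~\ref{s:model} gives the model. Section~\ref{s:approx} proves the upper and lower bounds of $e$. Section~\ref{s:impl} treats dominant strategies. Section~\ref{s:feas} removes the two hypotheses, with two probabilistic lemmas deferred to Appendix~\ref{a:feas}.

\section{General Preferences and Marginal Revenue}\label{s:model}

\paragraph{Lottery pricings.}
An agent has a random private type $t$ and maximizes expected utility. Each outcome specifies a payment and is labeled as \emph{service} or \emph{non-service}. There is a \emph{null} outcome with no service, no payment, and utility zero for every type. A \emph{lottery} is a distribution over outcomes.

A \emph{pricing} assigns a lottery $\ell_t$ to each type so that $u_t(\ell_t)\ge\max\{0,u_t(\ell_s)\}$ for all types $s,t$. Any menu of lotteries that includes the null outcome induces a pricing. We write $x(t)$ and $p(t)$ for the service probability and expected payment of $\ell_t$, and
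\[
Q(y)=\Prb[x(t)\ge y].
\]

For example, a \emph{unit-demand quasi-linear} agent has a value for each of finitely many alternatives. Service gives her one alternative, and her utility is her value for it less her payment.

\paragraph{Revenue curves.}
The \emph{revenue curve} $R(q)$ is the largest revenue $\E[p]$ of a pricing with $\E[x]=q$. It is concave. We assume that it is finite and continuous, with $R(0)=0\le R(1)$. Like AFHH, we take for granted that optimal pricings exist and that each type has a favorite in the menus we offer.\footnote{With finitely many types our menus are finite. For a unit-demand quasi-linear agent one passes to the closure of the menu, which preserves the inequalities we impose on its lotteries.}

\paragraph{Service constrained environments.}
There are $n$ agents with independent types, and the set of agents served must belong to a nonempty family $\feas$. Let $\OPT$ be the optimal revenue of a Bayesian incentive compatible and interim individually rational mechanism. In the interim stage, such a mechanism presents each agent with a pricing.

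The environment is \emph{downward closed} if $\feas$ is closed under taking subsets. In this case we follow AFHH in giving every non-service outcome a duplicate that is labeled as service. Then $R$ is non-decreasing, and $R(q)$ is the best revenue with service probability at most $q$.

\paragraph{Marginal revenue.}
Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and put $\phi_i=R_i'(U_i)$. The \emph{optimal marginal revenue} is
\[
\MR=\E\Big[\max_{S\in\feas}\sum_{i\in S}\phi_i\Big].
\]
AFHH (Section 4) prove that in every service constrained environment a Bayesian incentive compatible mechanism, the \emph{marginal revenue mechanism}, earns exactly $\MR$. The following lemma is their reduction to a single agent, written in terms of thresholds.

\begin{lemma}\label{l:reduce}
Let $C_1,\dots,C_n$ be continuous concave functions on $[0,1]$ with $C_i(0)=0$. For any feasible mechanism, with interim service probabilities $x_i$ and $Q_i(y)=\Prb[x_i(t_i)\ge y]$,
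\[
\E\Big[\max_{S\in\feas}\sum_{i\in S}C_i'(U_i)\Big]\ \ge\ \sum_i\int_0^1C_i(Q_i(y))\dd y .
\]
\end{lemma}

\begin{proof}
Let $U_i$ be the quantile of $x_i(t_i)$ in decreasing order, with ties broken by independent randomness. For each $y$, the events $x_i(t_i)\ge y$ and $U_i\le Q_i(y)$ then agree almost surely. Take $S$ to be the set that the mechanism serves. Agent $i$ contributes
\[
\E[C_i'(U_i)\,x_i(t_i)]=\int_0^1\E\big[C_i'(U_i)\one\{U_i\le Q_i(y)\}\big]\dd y=\int_0^1C_i(Q_i(y))\dd y.\qedhere
\]
\end{proof}

\paragraph{Scalability.}
Let $\hat x:[0,1]\to[0,1]$ be non-increasing. A pricing \emph{meets} $\hat x$ if, for each $q$, any $q$ measure of types receives total service at most $\int_0^q\hat x$, with equality at $q=1$. Let $\Rev[\hat x]$ be the best revenue of such a pricing. Thus $R(q)=\Rev[\one_{[0,q]}]$.

\begin{definition}[AFHH]
An agent is \emph{revenue scalable} if $\Rev[\gamma\hat x]=\gamma\Rev[\hat x]$ for all $\hat x$ and all $\gamma\in[0,1]$.
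\end{definition}

We use only one consequence. Let $0<z\le1$. A pricing with $x(t)\le z$ for all $t$ and $\E[x]=s$ meets $z\one_{[0,s/z]}$, so
\begin{equation}\label{e:scale}
\E[p]\le z\,R(s/z).
\end{equation}

\begin{definition}
An agent is \emph{lottery scalable} if, for every lottery $\ell$ with service probability $x$ and every $c\ge0$ with $cx\le1$, there is a lottery $c\ell$ whose service probability, payment, and utility to every type are $c$ times those of $\ell$.
\end{definition}

Lottery scalability implies revenue scalability. It holds for both classes that AFHH show to be revenue scalable: quasi-linear agents with no value for non-service outcomes, and arbitrary agents whose non-service outcomes carry no utility and no payment.

\section{Approximation}\label{s:approx}

\subsection{Agent-based Approximation}

\begin{theorem}\label{t:upper}
In every downward-closed environment with revenue-scalable agents, $\OPT\le e\cdot\MR$.
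\end{theorem}

The theorem follows from a bound on the payments in one window of service probabilities. Write $a^+=\max\{a,0\}$.

\begin{lemma}\label{l:window}
In such an environment, for every pricing and all $0<y\le z\le1$,
\[
\E\big[p^+\one\{y\le x\le z\}\big]\le z\,R(Q(y)).
\]
\end{lemma}

\begin{proof}
Let $q=Q(y)$. We may assume $q>0$. Since $R$ is concave and non-decreasing, there is a $\lambda\ge0$ with $R(q')\le R(q)+\lambda(q'-q)$ for all $q'\in[0,1]$.

Offer the null outcome and those lotteries $\ell_t$ with $x(t)\le z$ and $p(t)\ge\lambda x(t)$. A type whose own lottery is offered keeps it. Let $\rho$ and $s$ be the resulting revenue and ex ante service probability. Every lottery on offer has a payment of at least $\lambda$ times its service probability. Hence
\[
\rho-\lambda s\ \ge\ \E\big[(p-\lambda x)^+\one\{x\le z\}\big]\ \ge\ \E\big[p^+\one\{y\le x\le z\}\big]-\lambda zq .
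\]
On the other hand, \eqref{e:scale} gives $\rho\le zR(s/z)\le zR(q)+\lambda s-\lambda zq$. The two inequalities combine to give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix an agent and her interim pricing in the optimal mechanism. Offering only the lotteries with $x(t)=0$ and $p(t)\ge0$ shows that $\E[p^+\one\{x=0\}]\le R(0)=0$. Therefore
\begin{equation}\label{e:integrate}
\int_0^1\frac{\E[p^+\one\{y\le x\le ey\}]}{ey}\dd y
=\E\Big[p^+\one\{x>0\}\int_{x/e}^{x}\frac{\mathrm{d}y}{ey}\Big]\ \ge\ \frac{\E[p]}{e}.
\end{equation}
By Lemma~\ref{l:window} with $z=\min\{1,ey\}$, the integrand on the left is at most $R(Q(y))$. Sum over the agents and apply Lemma~\ref{l:reduce} with $C_i=R_i$.
\end{proof}

\subsection{Tightness for Unit-demand Agents}

\begin{theorem}\label{t:lower}
For every $\alpha<e$ there is a downward-closed environment with i.i.d.\ unit-demand quasi-linear agents, each with finitely many types, in which $\OPT>\alpha\cdot\MR$.
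\end{theorem}

We first construct the agent and then the environment. The agent's types have rapidly growing values and rapidly shrinking probabilities, so each type can be charged only for what her lottery adds to the earlier ones. This device is due to \citet{BCKW15} and \citet{HN19}. Here we arrange the types in levels and must bound the revenue of every pricing to within a factor $1+o(1)$.

\paragraph{The agent.}
Fix positive integers $m$ and $K$. Put $r=1+1/m$, $y_0=0$, and $y_a=r^{a-K}$ for $1\le a\le K$. Let $\eps\le\min\{1/m,1/2\}$ be the reciprocal of an integer, and let $N=\eps^{-2}$. Constants in $O(\cdot)$ depend only on $m$ and $K$.

There are $KN$ types and $KN$ alternatives, both indexed by $j$ and divided into $K$ consecutive \emph{levels} of size $N$. Let $a(j)$ be the level of $j$. Type $j$ has probability $f_j=\eps^{2j}$. The remaining probability is on a type whose values are all zero. Put $H_0=0$ and $H_j=1/(y_{a(j)}f_j)$, so that $H_{j-1}\le r\eps^2H_j$. Type $j$ values alternative $i$ at $H_jv_j(i)$, where
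\[
v_j(i)=\begin{cases}
r & a(i)<a(j),\\
1 & a(i)=a(j)\text{ and }i<j,\\
1+\eps & i=j,\\
0 & i>j.
\end{cases}
\]

In the \emph{reference pricing}, type $j$ receives alternative $j$ with probability $y_{a(j)}$ and pays $\eps H_j$ when she does. The zero type receives the null outcome. Type $j$ has utility $y_{a(j)}H_j$, and no other lottery is worth more than this to her even at price zero. So this is a pricing, and its revenue is $\eps KN=K/\eps$. For $y\in(y_{b-1},y_b]$ it has
\[
Q(y)=q_b:=\sum_{j:\,a(j)\ge b}f_j .
\]

\begin{lemma}\label{l:curve}
For $1\le b\le K$, we have $R(q_b)\le \dfrac{m\,r^{1-m}}{\eps\,y_b}+O(1)$.
\end{lemma}

\begin{proof}
Take any pricing with ex ante service probability at most $q_b$. Let $\pi_j$ be the vector of probabilities with which type $j$ receives the alternatives, and let $p_j$ be her payment. Individual rationality gives $p_j\le rH_j\|\pi_j\|_1$, and the zero type pays at most zero.

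Let $j_0$ be the first type of level $b$. Then $q_b\le2f_{j_0}$, so the types below level $b$ contribute at most $rH_{j_0-1}q_b=O(1)$.

For every $j$, put $\theta_j=\pi_j(j)$ and $c_j=v_j\cdot\pi_j-\eps\theta_j$. Note that $\theta_j\le c_j$ and $c_j+\theta_j/m\le r$. By the definition of the values, $v_j\cdot\pi_i\ge c_i$ when $i<j$, and $v_j\cdot\pi_i\ge c_i+\theta_i/m$ when $a(i)<a(j)$. For $1\le j\le KN+1$, with the convention $a(KN+1)=K+1$, define
\[
A_j=\max\big(\{0\}\cup\{c_i:i<j\}\cup\{c_i+\theta_i/m:a(i)<a(j)\}\big).
\]
This sequence is non-decreasing, lies in $[0,r]$, and satisfies $A_{j+1}\ge c_j$. Every type before $j$ pays at most $rH_{j-1}$. The incentive and participation constraints of type $j$ therefore give $p_j\le H_j(c_j+\eps\theta_j-A_j)+rH_{j-1}$, and so
\[
f_jp_j\le\frac{c_j+\eps\theta_j-A_j}{y_{a(j)}}+O(\eps^2).
\]

Call $j$ \emph{active} if $c_j\ge A_j-\eps$. The numerator above is negative for an inactive type, and at most $A_{j+1}-A_j+\eps\theta_j$ for an active type. Let $\Theta_a$ be the largest $\theta_j$ of an active type in level $a$, or zero if there is none. The increments of $A$ sum to at most $r$, and $KN\eps^2=K$. Hence the total revenue is at most
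\begin{equation}\label{e:theta}
\frac1{\eps\,y_b}\sum_{k=0}^{K-b}r^{-k}\,\Theta_{b+k}+O(1).
\end{equation}

Let $B_a$ be the value of $A_j$ at the first index $j$ of level $a$, for $1\le a\le K+1$. An active type $j$ of level $a$ has $B_{a+1}\ge c_j+\theta_j/m$ and $c_j\ge\max\{B_a-\eps,\theta_j\}$. Thus
\begin{equation}\label{e:two}
\frac{\Theta_a}{m}\le B_{a+1}-B_a+\eps
\qquad\text{and}\qquad
\frac{\Theta_a}{m}\le\frac{B_{a+1}}{m+1}.
\end{equation}
Both inequalities also hold if the level has no active type.

Put $\gamma_k=(k/m)r^{-k}$ for $0\le k\le m$, and $\gamma_k=r^{-m}$ for $k\ge m$. This sequence is non-decreasing and starts at zero. We claim that
\[
r^{-k}\,\Theta_{b+k}/m\ \le\ \gamma_{k+1}B_{b+k+1}-\gamma_kB_{b+k}+\eps .
\]
For $k\ge m$, this follows from the first inequality of \eqref{e:two} and $r^{-k}\le r^{-m}$. For $k<m$, average the two inequalities with weights $k/m$ and $1-k/m$, and multiply by $r^{-k}$. The coefficient of $B_{b+k+1}$ is $\gamma_{k+1}$ because
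\[
\frac km+\frac{m-k}{m(m+1)}=\frac{k+1}{mr}.
\]
Summing the claim over $k$ and using $B_{K+1}\le r$ bounds the sum in \eqref{e:theta} by $mr^{1-m}+mK\eps$.
\end{proof}

We have $(y_b-y_{b-1})/y_b=1/(m+1)$ for $b\ge2$. Lemma~\ref{l:curve} therefore gives, for the reference pricing,
\[
\int_0^1R(Q(y))\dd y\ \le\ \frac{(K-1)r^{-m}+mr^{1-m}}{\eps}+O(1).
\]
Its revenue is $K/\eps$, and $r^m\to e$ as $m\to\infty$. So for any $\alpha<e$ we can choose $m$, then $K$, and then $\eps$ so that
\begin{equation}\label{e:single}
\E[p]>\alpha\int_0^1R(Q(y))\dd y .
\end{equation}

\paragraph{The environment.}
Inequality~\eqref{e:single} does not yet prove the theorem, because the marginal revenue mechanism chooses its own allocation. We leave it only equivalent choices. The construction is a deterministic analog of the position and permutation environments of \citet{HY11}.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
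Fix an agent satisfying \eqref{e:single}. Let $L$ be a common denominator of the rational numbers $y_a$, and put $\bar q_d=Q(d/L)$ for $1\le d\le L$. Then
\[
\int_0^1R(Q(y))\dd y=\frac1L\sum_dR(\bar q_d).
\]
Take $L$ groups of $k$ independent copies of the agent, so that $n=Lk$, and let $k\to\infty$. Put $\kappa_d=k\bar q_d+k^{2/3}+1$. A set is feasible if, for some permutation $\sigma$ of $\{1,\dots,L\}$, it has at most $\kappa_{\sigma(c)}$ members in each group $c$. This environment is downward closed.

We first bound $\MR$. The marginal revenues $\phi_i$ are non-negative and bounded by the largest value. Let $\lambda_d\ge0$ be a supergradient of $R$ at $\bar q_d$, so that $R(\bar q_d)=\lambda_d\bar q_d+\E[(\phi_i-\lambda_d)^+]$. Any set of at most $\kappa_d$ members of group $c$ has total marginal revenue at most
\[
\lambda_d\kappa_d+\sum_{i\text{ in group }c}(\phi_i-\lambda_d)^+ .
\]
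This quantity has mean $kR(\bar q_d)+o(k)$ and standard deviation $o(k)$. There are only $L^2$ pairs $(c,d)$, and every permutation uses each $d$ once. Hence
\[
\MR\le k\sum_dR(\bar q_d)+o(k)=n\int_0^1R(Q(y))\dd y+o(n).
\]

We next bound $\OPT$. Draw $\sigma$ uniformly at random. An agent of type $t$ in group $c$ is a \emph{candidate} if $x(t)\ge\sigma(c)/L$, which happens with probability $x(t)$. A candidate is \emph{eligible} if her group has at most $k\bar q_{\sigma(c)}+k^{2/3}$ other candidates. The eligible agents form a feasible set.

Given $\sigma$ and her own type, a candidate is eligible with probability at least $1-k^{-1/3}$, by Chebyshev's inequality. Discard eligible agents at random, at a rate depending on type, so that type $t$ is served with probability exactly $(1-k^{-1/3})x(t)$. A served agent of type $j$ receives alternative $j$ and pays $\eps H_j$.

In the interim stage each agent faces the reference pricing with probability $1-k^{-1/3}$, and the null outcome otherwise. The mechanism is therefore Bayesian incentive compatible and individually rational, and $\OPT\ge(1-k^{-1/3})\,n\,\E[p]$. For large $k$ the theorem follows from \eqref{e:single}.
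\end{proof}

\section{Implementation in Dominant Strategies}\label{s:impl}

AFHH obtain a dominant strategy implementation when each type's service probability is monotone along the family of ex ante optimal pricings. Without that condition, we replace the optimal pricings by pricings that serve nested sets of types. The guarantee is unchanged.

\begin{theorem}\label{t:dsic}
In every downward-closed environment with lottery-scalable agents and finite type spaces, some dominant strategy incentive compatible mechanism earns at least $\OPT/e$. It is individually rational for every profile of the other agents' reports.
\end{theorem}

\paragraph{Ordered types.}
Fix an agent, all of whose types have positive probability. For a set $T$ of types, let $f(T)$ be its probability. Let $g(T)$ be the largest revenue of a pricing that never serves a type outside $T$. The function $g$ is monotone, and $g(\emptyset)=R(0)=0$.

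Given an ordering $\sigma$ of the types, take the upper concave hull of the points $(f(T),g(T))$ as $T$ ranges over the prefixes of $\sigma$. This is the ironing of \citet{M81}. Each type $t$ occupies an interval between consecutive prefixes. Let $\phi_\sigma(t)\ge0$ be the slope of the hull on that interval. Two facts are immediate.
\begin{enumerate}
\item[(i)] A set $T$ of the form $\{\phi_\sigma>\tau\}$ or $\{\phi_\sigma\ge\tau\}$ is a prefix whose point lies on the hull. So $g(T)=\E[\phi_\sigma(t)\one\{t\in T\}]$.
\item[(ii)] For every prefix $T$ and every $\lambda\ge0$, we have $\E[(\phi_\sigma(t)-\lambda)^+]\ge g(T)-\lambda f(T)$.
\end{enumerate}

\begin{definition}\label{d:ordered}
Given a distribution $\mu_i$ over orderings for each agent $i$, the \emph{ordered mechanism} proceeds as follows.
\begin{enumerate}
\item Draw the orderings $\sigma_i\sim\mu_i$ independently.
\item Select the feasible set that maximizes $\sum_{i\in S}\phi_{\sigma_i}(t_i)$, breaking ties by a fixed priority on sets.
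\item For each $i$, let $T_i$ be the set of reports with which $i$ would be selected, given the other reports.
\item Give each $i$ her lottery in the pricing that attains $g_i(T_i)$.
\end{enumerate}
\end{definition}

Only selected agents are served, so the outcome is feasible. The set $T_i$ does not depend on the report of $i$, which gives the incentive and participation properties. Selection is monotone in $\phi_{\sigma_i}(t_i)$, so $T_i$ has the form in (i). The revenue is therefore
\begin{equation}\label{e:ordered}
\E\Big[\max_{S\in\feas}\sum_{i\in S}\phi_{\sigma_i}(t_i)\Big].
\end{equation}

It remains to choose the distributions. For $\sigma\sim\mu$ and an independent random type $t$, let $\phi=\phi_\sigma(t)$. Let $C_\mu$ be the continuous concave function with $C_\mu(0)=0$ for which $C_\mu'(U)$ is distributed as $\phi$.

\begin{lemma}\label{l:order}
For every pricing of a lottery-scalable agent with finitely many types, there is a $\mu$ with $\int_0^1C_\mu(Q(y))\dd y\ge\E[p]/e$.
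\end{lemma}

\begin{proof}
Let $M$ be the largest value of $\phi_\sigma(t)$ over all $\sigma$ and $t$. Then
\[
C_\mu(q)=\min_{0\le\lambda\le M}\big\{\lambda q+\E[(\phi-\lambda)^+]\big\},
\]
and the minimizer can be chosen non-increasing in $q$. The function $Q$ is a non-increasing step function. Let $\Lambda$ be the set of non-decreasing functions $\lambda:(0,1]\to[0,M]$ that are constant on each of its steps. Then $\int_0^1C_\mu(Q(y))\dd y=\min_{\lambda\in\Lambda}J(\mu,\lambda)$, where
\[
J(\mu,\lambda)=\int_0^1\Big(\lambda(y)Q(y)+\E[(\phi-\lambda(y))^+]\Big)\dd y .
\]
The function $J$ is continuous, linear in $\mu$, and convex in $\lambda$. Both domains are compact, convex, and finite-dimensional. By the minimax theorem \citep{S58}, it suffices to find, for each $\lambda\in\Lambda$, a single ordering with $J\ge\E[p]/e$.

Fix $\lambda$. Say that the lottery $\ell_s$ is \emph{retained at $y$} if $p(s)\ge\lambda(y)\max\{x(s),ey\}$. Let $T_y$ be the set of types that have non-negative utility for some lottery retained at $y$. As $y$ grows, fewer lotteries are retained and $T_y$ shrinks. So there is an ordering $\sigma$ of which every $T_y$ is a prefix.

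For a given $y$, offer the null outcome and the lottery $\ell_s/\max\{x(s),ey\}$ for each retained $\ell_s$. Types outside $T_y$ take the null outcome. Breaking ties toward buying, each type in $T_y$ pays at least $\lambda(y)$.

A type with $x(t)\le ey$ and $p(t)/(ey)\ge\lambda(y)$ has her own lottery retained, and it is scaled by the largest factor in use. It is therefore still her favorite, and she pays $p(t)/(ey)$. Hence
\[
g(T_y)-\lambda(y)f(T_y)\ \ge\ \E\Big[\Big(\frac{p}{ey}-\lambda(y)\Big)^{\!+}\one\{x\le ey\}\Big]\ \ge\ \frac{\E[p^+\one\{y\le x\le ey\}]}{ey}-\lambda(y)Q(y).
\]
Now (ii) and \eqref{e:integrate} give $J\ge\E[p]/e$ for the ordering $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dsic}]
Apply Lemma~\ref{l:order} to each agent's interim pricing in the optimal mechanism, and run the ordered mechanism with the resulting $\mu_i$. By Lemma~\ref{l:reduce} with $C_i=C_{\mu_i}$, its revenue \eqref{e:ordered} is at least $\OPT/e$.
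\end{proof}

Unlike the revenue curves, the distributions $\mu_i$ depend on the whole environment.

\section{Feasibility-based Approximation}\label{s:feas}

We now drop the hypotheses of Theorem~\ref{t:upper}.

\begin{theorem}\label{t:feas}
The worst-case ratio $\OPT/\MR$ with $n\ge2$ agents is
\begin{enumerate}
\item[(a)] $\Theta(\sqrt{n/\log n})$ for arbitrary agents in downward-closed environments;
\item[(b)] $\Theta(\sqrt n)$ for arbitrary agents in arbitrary environments;
\item[(c)] $\Omega(n^{1/3}/\log n)$ for lottery-scalable agents in arbitrary environments.
\end{enumerate}
\end{theorem}

\paragraph{Upper bounds, by ex ante relaxation.}
We use the reduction to the correlation gap of \citet{Y11} and AFHH. Let $D$ be a distribution on $\feas$ with marginals $q_i=\Prb_{S\sim D}[i\in S]$. Let $A$ contain each $i$ independently with probability $q_i$, and write $A_i=\one\{i\in A\}$. The next two lemmas hold for all weights $w_i\ge0$ and are proved in Appendix~\ref{a:feas}.

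\begin{lemma}\label{l:gap}
If $\feas$ is downward closed and $n\ge2$, then
\[
\sum_iw_iq_i\le\Big(2+n^{1/4}+81\sqrt{n/\ln n}\Big)\,\E\Big[\max_{S\in\feas}\sum_{i\in S}w_iA_i\Big].
\]
\end{lemma}

\begin{lemma}\label{l:centered}
For every $\feas$,
\[
\sum_iw_iq_i(1-q_i)\le29\sqrt n\ \E\Big[\max_{S\in\feas}\sum_{i\in S}w_i(A_i-q_i)\Big].
\]
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:feas}]
Let $D$ be the distribution of the set served by the optimal mechanism, so that $\OPT\le\sum_iR_i(q_i)$. Put $A_i=\one\{U_i\le q_i\}$. By Jensen's inequality,
\[
\MR\ge\E\Big[\max_{S\in\feas}\sum_{i\in S}\E[\phi_i\mid A_i]\Big].
\]

For (a), set $w_i=R_i(q_i)/q_i$, or $w_i=0$ if $q_i=0$. Since $\phi_i\ge0$, we have $\E[\phi_i\mid A_i]\ge w_iA_i$, and Lemma~\ref{l:gap} applies.

For (b), choose $w_i\ge0$ with $R_i(q_i)=q_iR_i(1)+w_iq_i(1-q_i)$, which is possible by concavity. Then $\E[\phi_i\mid A_i]=R_i(1)+w_i(A_i-q_i)$. Since $R_i(1)\ge0$, Lemma~\ref{l:centered} gives $\sum_iw_iq_i(1-q_i)\le29\sqrt n\,\MR$. Drawing $S\sim D$ independently of the $\phi_i$ gives $\sum_iq_iR_i(1)\le\MR$. Hence $\OPT\le(1+29\sqrt n)\,\MR$.
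\end{proof}

\paragraph{Lower bounds.}
Three examples complete the proof of Theorem~\ref{t:feas}. Intermediate values of $n$ are reached by adding agents who yield no revenue. We twice use the bound $\E[\max_jX_j]\le\ln\sum_j\E[e^{X_j}]$. The first example takes its set system from \citet{ADSY10}, with larger groups.

\begin{example}[Public budgets, for (a)]\label{ex:budget}
Let $h\ge2$ and $\nu=\lceil\ln h\rceil$. There are $h$ groups of $h\nu$ agents, so $n=h^2\nu$. A set is feasible if it lies within one group. Each agent has known value $h$ and can pay at most $1$, whether or not she is served. Serving a uniformly random group and charging everyone $1$ shows that $\OPT\ge n$.

Here $R(q)=\min\{hq,1\}$, so $\phi_i$ equals $h$ with probability $1/h$ and is zero otherwise. The number $X_j$ of positive marginal revenues in group $j$ satisfies $\E[e^{X_j}]\le e^{(e-1)\nu}$. Hence $\MR=h\,\E[\max_jX_j]\le eh\nu$, and the ratio is at least $h/e=\Omega(\sqrt{n/\log n})$. The same calculation shows that Lemma~\ref{l:gap} is tight up to a constant.
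\end{example}

\begin{example}[A public good, for (b)]
Either all agents are served or none is. Each agent has one type and two non-null outcomes: service with payment $0$ and utility $1$, and non-service with payment $1$ and utility $-1$. Tossing a fair coin to decide between serving everyone and charging everyone shows that $\OPT\ge n/2$.

Here $R(q)=\min\{q,1-q\}$, so the $\phi_i$ are uniform signs and $\MR=\E[(\sum_i\phi_i)^+]\le\sqrt n/2$. The ratio is at least $\sqrt n$.
\end{example}

\begin{example}[Excluding one group, for (c)]
Let $h\ge3$ be odd and $V=2h^2$. There are $h$ groups of $h^2$ agents, so $n=h^3$. Exactly one group must go unserved and all others must be served. Each agent has value $V$ or $0$, with equal probability. Her non-null outcomes are service at a price in $[0,1]$, and her utility is value less price. She is lottery scalable.

Draw a uniformly random ordered pair of distinct groups. Exclude the first if most of its members report value $0$, and otherwise exclude the second. The interim service probabilities of the high and low types satisfy $x_H\ge1/2$ and
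\[
x_H-x_L=\frac1h\binom{h^2-1}{(h^2-1)/2}2^{-(h^2-1)}\ge\frac1{2h^2}=\frac1V .
\]
So it is incentive compatible to charge served high types $1$ and low types $0$. This gives $\OPT\ge n/4$.

In any pricing the low type pays nothing, and the high type pays at most $\min\{x_H,V(x_H-x_L)\}$. Hence $R(q)\le\min\{q,V(1-q)\}$. It follows that $-V\le\phi_i\le1$, that $\E[\phi_i]=0$, and that $\E[\phi_i^2]\le V\,\E|\phi_i|\le2V$.

Let $X_j$ be the sum of $-\phi_i/V$ over group $j$. Since $e^s\le1+s+s^2$ for $|s|\le1$, we have $\E[e^{X_j}]\le(1+2/V)^{h^2}\le e$. Therefore $\MR=V\,\E[\max_jX_j]\le V(1+\ln h)$, and the ratio is at least $h/(8+8\ln h)$.
\end{example}

\appendix
\section{Proofs from Section~\ref{s:feas}}\label{a:feas}

The \emph{mass} of a set $N$ of agents is $q(N)=\sum_{i\in N}q_i$.

\begin{proof}[Proof of Lemma~\ref{l:gap}]
Discard the agents with $q_i=0$. Every remaining singleton is feasible. Let $Z=\max_{S\in\feas}\sum_{i\in S}w_iA_i$. Unless all weights vanish, we may scale them so that $\E[Z]=1$. Then $\Prb[Z\ge2]\le1/2$. Put $\beta=n^{-1/4}$.

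Call $i$ \emph{heavy} if $w_i\ge2$. With probability at least $1/2$, no heavy agent is in $A$. So a heavy agent $i$ is the only heavy member of $A$ with probability at least $q_i/2$. It follows that the heavy agents contribute at most $2$ to $\sum_iw_iq_i$.

Drawing $S\sim D$ independently of $A$ shows that $\sum_iw_iq_i^2\le1$. So the agents with $q_i>\beta$ contribute at most $1/\beta$.

The remaining agents contribute $\int_0^2m(u)\dd u$, where $m(u)$ is the mass of
\[
N_u=\{i:q_i\le\beta,\ u\le w_i<2\}.
\]
Fix $u\in(0,2)$. Put $m=m(u)$, $k=\lceil2/u\rceil\le4/u$, and $b=m^2/(8nk)$. By Cauchy--Schwarz, $um^2/n\le\sum_iw_iq_i^2\le1$, so $b\le1/16$. We claim that
\[
b\le2\beta^{1/k}.
\]
This is clear if $b<\beta$, so assume $b\ge\beta$.

Let $N\subseteq N_u$ have mass at least $m/2$. For $S\sim D$, the expected mass of $S\cap N$ is $\sum_{i\in N}q_i^2\ge m^2/(4n)=2kb$. By downward closure, $N$ contains a feasible set of mass at least $2kb$. Each of its agents has mass at most $b$, so we can greedily cut from it $k$ disjoint \emph{blocks}, each of mass in $[b,2b)$. Call their union a \emph{bundle}. A bundle is feasible and has mass below $2kb$.

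Starting from $N_u$, remove bundles until the remaining mass is below $m/2$. This produces $h$ disjoint bundles, where
\[
h\ge\frac{m}{4kb}=\frac{2n}{m}\ge\frac2\beta .
\]
The set $A$ meets each block independently with probability at least $1-e^{-b}\ge b/2$. If it meets every block of some bundle, then $Z\ge ku\ge2$. Hence $1/2\le\exp(-h(b/2)^k)$, which gives $(b/2)^k\le\beta$ and proves the claim.

The claim yields $m(u)^2\le16nk\beta^{1/k}\le64(n/u)\beta^{u/4}$. Therefore
\[
\int_0^2m(u)\dd u\le8\sqrt n\int_0^\infty u^{-1/2}\,n^{-u/32}\dd u=8\sqrt{\frac{32\pi n}{\ln n}}\le81\sqrt{\frac n{\ln n}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:centered}]
Put $s_i=q_i(1-q_i)$, $\psi_i=w_i(A_i-q_i)$, $\psi(S)=\sum_{i\in S}\psi_i$, and $\Psi=\E[\max_{S\in\feas}\psi(S)]\ge0$. Agents with $s_i=0$ can be ignored. Complementing coordinate $i$ in $A$ and in every feasible set changes each $\psi(S)$ by $-\psi_i$, which has mean zero. This preserves $\Psi$ and $s_i$, so we may assume that every $q_i\le1/2$. Call $i$ \emph{sparse} if $s_i<1/(16\sqrt n)$, and \emph{dense} otherwise.

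\emph{Sparse agents.}
Each has $q_i<1/(8\sqrt n)$. Split them into at most $3\sqrt n$ batches of at most $\sqrt n$ agents, so that each batch has mass at most $1/8$. Fix a batch $H$ and put $W=\sum_{i\in H}w_iq_i$.

Draw $S\sim D$ independently of $A$, so that $\E[\psi(S)]=0$. If $A\cap H=\{i\}$, replace $S$ by a fixed feasible set containing $i$. This event has probability between $\frac78q_i$ and $q_i$. Conditioned on it, agents outside $H$ contribute zero in expectation. Those in $H$ contribute at least $w_i(1-q_i)-W$ after the replacement, and at most $q_iw_i(1-q_i)$ in expectation before it. So the expected gain is at least $w_i(1-q_i)^2-W$. Summing over $i\in H$ gives
\[
\Psi\ge(7/8)^3\,W-W/8\ge W/2 .
\]
Summing over the batches, the sparse agents have $\sum w_is_i\le6\sqrt n\,\Psi$.

\emph{Dense agents.}
Put $\tau_i=1/(16\sqrt n\,s_i)\le1$. Fix feasible sets $S$ and $S'$, and let $\Delta$ be the set of dense agents in their symmetric difference. Since $\psi(S)$ and $\psi(S')$ have mean zero, $\Psi\ge\frac12\E|\psi(S)-\psi(S')|$.

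The difference of two independent copies of $A_i$ is distributed as $\xi_iB_i$, where $\xi_i$ is a uniform sign and $B_i$ is an independent Bernoulli variable with mean $2s_i$. Drop the terms outside $\Delta$ by Jensen's inequality, and symmetrize. Then apply the Khinchin inequality $\E|\sum_i\xi_ia_i|\ge\|a\|_2/\sqrt2$ \citep{S76}. With all norms taken over $\Delta$,
\[
\Psi\ \ge\ \frac14\,\E\Big|\sum_{i\in\Delta}\xi_iw_iB_i\Big|\ \ge\ \frac{\E\|(w_iB_i)\|_2}{4\sqrt2}.
\]

By Cauchy--Schwarz, $\|(w_iB_i)\|_2\ge\sum_{i\in\Delta}w_i\tau_iB_i\big/\|(\tau_jB_j)\|_2$, where the right side is read as zero if every $B_i$ vanishes. Given $B_i=1$, the square of the denominator has mean at most $1+V_\Delta$, where $V_\Delta=\sum_{j\in\Delta}2s_j\tau_j^2$. Jensen's inequality then gives
\[
\sum_{i\in\Delta}2s_iw_i\tau_i\ \le\ 4\sqrt2\,\Psi\sqrt{1+V_\Delta}.
\]

Now draw $S$ and $S'$ independently from $D$. A dense agent $i$ is in $\Delta$ with probability $2s_i$. So the left side has mean $\sum_{i\text{ dense}}w_is_i/(4\sqrt n)$, while $\E[V_\Delta]\le1/64$. By concavity of the square root, the dense agents have
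\[
\sum w_is_i\le16\sqrt2\,\sqrt{65/64}\,\sqrt n\,\Psi\le23\sqrt n\,\Psi .
\]
Adding the bounds for sparse and dense agents proves the lemma.
\end{proof}

\end{document}
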